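\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\uad}{\operatorname{ua-dens}}
\newcommand{\ubd}{\operatorname{ub-dens}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\def\RP{\mathrm{Q}_\mathrm{rp}}
\def\RME{\mathrm{R}_\mathrm{me}}
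\def\RMS{\mathrm{Q}_\mathrm{rms}}
\def\SM{\mathrm{S}_\mathrm{rjms}}
\def\WSM{\mathrm{S}_\mathrm{wsm}}

\begin{document}

\title[The mean equicontinuous structure relation]{The mean equicontinuous structure relation and its generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For actions of $\sigma$-compact locally compact amenable groups, Hauser and Liu proved that the mean equicontinuous structure relation is generated by the regionally mean sensitive pairs, and also by the regionally joint mean sensitive pairs. We sharpen this theorem in three ways.

We identify the second relation as the maximal support of the regionally proximal relation. The two relations agree for transitive fully supported actions, and can differ if either hypothesis is dropped. This answers a question of Hauser and Liu. For minimal actions we show that generating the structure relation adds only a set that is null for all invariant measures, although no countable ordinal bounds the number of steps required. Finally, among compact extensions of Lie groups, we determine the groups for which every single F{\o}lner sequence generates the structure relation: all quotients must be unimodular, and none may be a discrete ICC group.

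\noindent\textit{Keywords.} Mean equicontinuity, regional mean sensitivity, maximal support, F{\o}lner sequences, amenable Lie groups.

\noindent\textit{2020 Mathematics Subject Classification.} Primary 37B05; Secondary 37A15, 43A07.
\end{abstract}
\maketitle

\section{Introduction}

For a minimal action of an amenable group, two points are identified in the maximal equicontinuous factor exactly when they are regionally proximal \cite{McM,Aus}. This article studies how far the analogous description of the maximal mean equicontinuous factor can be taken.

Let $G$ be a $\sigma$-compact locally compact amenable group with left Haar measure $|\cdot|$, acting continuously on a compact metric space $(X,d)$. A sequence $\F=(F_n)$ of compact sets of positive measure is \emph{F{\o}lner} if $|KF_n\triangle F_n|/|F_n|\to0$ for every non-empty compact $K\subseteq G$. Put
\[
D_\F(x,x'):=\limsup_{n\to\infty}\frac1{|F_n|}\int_{F_n}d(g.x,g.x')\dd g,
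\qquad D:=\sup_\F D_\F .
\]
The action is \emph{$\F$-mean equicontinuous} if $D_\F$ is continuous, and \emph{mean equicontinuous} if $D$ is continuous. Each property has a maximal factor. We write $\RME^\F(X)$ and $\RME(X)$ for the corresponding equivalence relations, and $\hull Q$ for the smallest closed invariant equivalence relation containing $Q\subseteq X^2$.

For actions of $\Z$, generators of $\RME(X)$ were found by Qiu and Zhao \cite{QZ} and by Li and Yu \cite{LY}. Hauser and Liu \cite{HL} treated general $G$ by means of the following relations. For $p\in X^2$ and $U\subseteq X^2$ let $G_U(p):=\{g\in G;\,g.p\in U\}$. For measurable $A\subseteq G$ let $\uad_\F(A):=\limsup_n|A\cap F_n|/|F_n|$ and $\ubd(A):=\sup_\F\uad_\F(A)$. A sequence $(p_n)$ in $X^2$ is \emph{asymptotically diagonal} if $d(p_n)\to0$.

\begin{definition}[\cite{HL}]
A pair belongs to one of the relations below if each of its open neighbourhoods $U$ admits an asymptotically diagonal sequence $(p_n)$ with the stated property.
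\begin{itemize}
\item $\RMS^\F(X)$: \ $\limsup_n\uad_\F(G_U(p_n))>0$.
\item $\RMS(X)$: \ $\limsup_n\ubd(G_U(p_n))>0$.
\item $\SM^\F(X)$: \ $\limsup_n|G_U(p_n)\cap F_n|/|F_n|>0$.
\item $\SM(X)$: \ the previous property holds for some F{\o}lner sequence, which may depend on $U$.
\end{itemize}
The pairs in $\RMS(X)$ are called \emph{regionally mean sensitive}, and those in $\SM(X)$ \emph{regionally joint mean sensitive}.
\end{definition}

The set $\WSM^\F(X):=\SM^\F(X)\setminus\Delta_X$ consists of the pairs that are \emph{weakly sensitive in the mean} in the sense of Li and Yu \cite[Proposition 3.8]{HL}. The main results of \cite{HL} (Proposition 3.10 and Theorems 3.14, 5.7 and 5.10) give
\begin{equation}\label{eq:incl}
\RMS^\F\subseteq\RMS\subseteq\SM,\qquad \RMS^\F\subseteq\SM^\F\subseteq\SM
\end{equation}
and
\begin{equation}\label{eq:HL}
\RME^\F=\hull{\RMS^\F}\ \subseteq\ \hull{\WSM^\F}\ \subseteq\ \hull{\SM}=\hull{\RMS}=\RME .
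\end{equation}

We first identify the relations themselves. The \emph{maximal support} $\supp(Y,G)$ of an action $(Y,G)$ is the union of the supports of its invariant probability measures. The action is \emph{fully supported} if this set is $Y$, and \emph{transitive} if it has a dense orbit. The \emph{regionally proximal relation} is the closed invariant set $\RP(X):=\bigcap_{\epsilon>0}\overline{G.\{d<\epsilon\}}$.

\begin{main}\label{A}
Let $(X,G)$ be an action.
\begin{enumerate}
\item We have $\SM(X)=\supp(\RP(X),G)$.
\item If $(X,G)$ is transitive and fully supported, then $\RMS(X)=\SM(X)$. Neither hypothesis can be omitted, even for subshifts over $\Z$.
\item If $(X,G)$ is minimal, then for every F{\o}lner sequence $\F$
\[\RMS^\F(X)=\RMS(X)=\SM^\F(X)=\SM(X)=\supp(\RME(X),G).\]
\end{enumerate}
\end{main}

Part (2) answers the question, left open in \cite[Remark 3.16]{HL}, whether the inclusion $\RMS(X)\subseteq\SM(X)$ can be strict. For countable groups, part (3) is close to the local realisation theorem of Liu \cite{Liu}. That theorem uses measurable compact factors to find nearby points which visit prescribed sets frequently. Our proofs rest instead on an argument of McMahon \cite{McM}, used on the set of transitive points as in the work of Huang and Ye \cite{HY} and of Keller \cite{Kel} on generic factors.

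By (3), for a minimal action the brackets in \eqref{eq:HL} add only a set that is null for every invariant measure. The classical theory suggests that they might add nothing. This fails as badly as possible. For a relation $Q$ on $X$ put $Q^{(0)}:=Q\cup\Delta_X$. For an ordinal $\alpha\geq1$ let $Q^{(\alpha)}$ be the closure of the equivalence relation generated by $\bigcup_{\beta<\alpha}Q^{(\beta)}$. Since $X^2$ is second countable, \eqref{eq:HL} shows that $\RMS(X)^{(\alpha)}=\RME(X)$ for some countable $\alpha$.

\begin{main}\label{B}
For every countable ordinal $\alpha$ there is a minimal uniquely ergodic action $(X,\Z)$ with $\RMS(X)^{(\alpha)}\neq\RME(X)$.
\end{main}

The examples of non-transitive relations in \cite{HL} are not minimal. For entropy pairs, a transfinite hierarchy of this kind was exhibited by Barbieri and Garc\'{\i}a-Ramos \cite{BG}.

It remains to consider the two inclusions in \eqref{eq:HL}. They are equalities for Abelian groups \cite{FGL,HL}, while the first can be strict for the lamplighter group \cite{FGH,HL}. Below, quotients are taken by closed normal subgroups, and Lie groups may have countably many components. A discrete group is \emph{ICC} if it is non-trivial and all its conjugacy classes other than $\{e\}$ are infinite.

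\begin{main}\label{C}
Assume that the quotient of $G$ by some compact normal subgroup is a Lie group. The following statements are equivalent, where \textup{(a)--(c)} are required for all actions $(X,G)$ and all F{\o}lner sequences $\F$.
\begin{enumerate}
\item[(a)] $\RME(X)=\hull{\RMS^\F(X)}$.
\item[(b)] $\RME^\F(X)=\hull{\WSM^\F(X)}$.
\item[(c)] $\RME(X)=\hull{\WSM^\F(X)}$.
\item[(d)] Every quotient of $G$ is unimodular, and no quotient of $G$ is a discrete ICC group.
\end{enumerate}
If \textup{(d)} fails, then there are an action and a F{\o}lner sequence for which both inclusions in \eqref{eq:HL} are strict.
\end{main}

The theorem applies in particular to all almost connected groups, and for these the criterion is just the unimodularity of all quotients. The criterion does not pass to subgroups of finite index: it fails for the group $\mathrm{Sol}$, but holds for a group containing $\mathrm{Sol}$ with index two (Example~\ref{ex:sol}).

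The ICC condition is familiar from random walks. Our treatment of it uses the switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}, and the idea of decoding a product from its largest letter \cite{FHTV,EK}. Alpeev \cite{Alp} combined these ideas with F{\o}lner sets to separate left and right boundaries. The operator point of view in Subsection~\ref{sub:suff}, and counterexamples built around two fixed points, go back to Fuhrmann, Gr\"oger and Hauser \cite{FGH}.

We do not classify all locally compact groups. Propositions~\ref{pro:suff}, \ref{pro:affine} and \ref{pro:icc} hold without the Lie hypothesis, but Example~\ref{ex:tdlc} shows that (d) is not sufficient for totally disconnected groups.

\subsection*{Organisation of the article}
Section~\ref{sec:pre} contains the tools. Theorems~\ref{A}, \ref{B} and \ref{C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The examples that delimit them, including those announced in Theorem~\ref{A}(2), are given in Section~\ref{sec:ex}.

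\subsection*{Convention}
The group $G$ is always $\sigma$-compact, locally compact and amenable. Invariant measures are Borel probability measures.

\section{Preliminaries}\label{sec:pre}

\subsection{Averages and invariant measures}
For compact $F\subseteq G$ with $|F|>0$ write $F^*f(x):=|F|^{-1}\int_Ff(g.x)\dd g$, and let $F_*\delta_x$ be the measure $f\mapsto F^*f(x)$. Then $(Fg)^*f(x)=F^*f(g.x)$. If $(A_n)$ is F{\o}lner and each $F_n$ is a finite disjoint union of right translates of $A_n$, then $(F_n)$ is F{\o}lner.

We use the following standard facts. For a F{\o}lner sequence $(F_n)$ and any points $x_n$, all cluster points of $(F_n)_*\delta_{x_n}$ are invariant. For an invariant measure $\mu$, the averages $F_n^*f$ converge in $L^2(\mu)$ to the projection of $f$ onto the invariant functions. Invariant measures lift along factor maps. The maximal support is the support of a single invariant measure, and hence is closed. For a factor map $\pi$ we write $R(\pi):=\{(x,x');\,\pi(x)=\pi(x')\}$.

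\subsection{Isometric actions}
The measure algebra $\mathfrak A_\mu$ of a probability measure $\mu$ carries the complete metric $\mu(A\triangle B)$. If $\mu$ is invariant, $G$ acts on it continuously and isometrically. For $\Sigma\subseteq X^2$ let $\Sigma[x]:=\{x';\,(x,x')\in\Sigma\}$, and let $X_t$ be the set of points with dense orbit. The next lemma is McMahon's argument.

\begin{lemma}\label{lem:mcm}
Let $(X,G)$ be transitive, let $\mu$ be an invariant measure of full support, and let $\Sigma\subseteq X^2$ be closed and invariant. The map $\Phi_\Sigma\colon X_t\to\mathfrak A_\mu$, $x\mapsto\Sigma[x]$, is continuous and equivariant, and its image is relatively compact. If $(x,z)\in X\times\mathfrak A_\mu$ lies in the closure of its graph, then $z\subseteq\Sigma[x]$ modulo $\mu$.
\end{lemma}
\begin{proof}
Since $\Sigma$ is closed, $x_n\to x$ implies $\mu(\Sigma[x_n]\setminus\Sigma[x])\to0$. This gives the last claim. It also shows that the invariant function $x\mapsto\mu(\Sigma[x])$ is upper semicontinuous, so that it attains its minimum at every point of $X_t$. Hence $\mu(\Sigma[x_n]\triangle\Sigma[x])\to0$ whenever $x_n\to x$ within $X_t$.

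Given $\epsilon>0$, choose a non-empty open $V$ such that $\Phi_\Sigma(V\cap X_t)$ has diameter less than $\epsilon$. As $\mu(V)>0$, there is a finite maximal family $g_1.V,\dots,g_k.V$ of disjoint translates. Every point of $X_t$ lies in a translate of $V$, and this translate shares a point of $X_t$ with some $g_i.V$. So the image is covered by $k$ sets of diameter at most $3\epsilon$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\pi\colon Y\to Z$ be a factor map onto a minimal isometric action. Let $\mu$ be an invariant measure on $Y$, put $m:=\pi_*\mu$, and let $f=f_1\otimes f_2$ with measurable $f_i\colon Y\to[0,1]$. There is a continuous invariant function $\kappa\geq0$ on $Z^2$ with the following properties.
\begin{enumerate}
\item If $C\subseteq Z^2$ is invariant modulo $m^2$, then
$\int_{(\pi\times\pi)^{-1}C}f\dd\mu^2=\int_C\kappa\dd m^2$.
\item If $\lambda$ is an invariant measure on $Y^2$ with $\lambda(f)>0$ and with marginals absolutely continuous with respect to $\mu$, then $\lambda(\kappa\circ(\pi\times\pi))>0$.
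\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_i\circ\pi$ be the conditional expectation of $f_i$ given $\pi$. Let $K$ be the closure of the image of $G$ in the isometry group of $Z$, and put
\[\kappa(z,z'):=\int_Ku_1(k.z)\,u_2(k.z')\dd k .\]
For every $z$ the map $k\mapsto k.z$ sends Haar measure to $m$. Approximating the $u_i$ in $L^2(m)$ by continuous functions therefore approximates $\kappa$ uniformly, so $\kappa$ is continuous. Every invariant measure $\eta$ on $Z^2$ is $K$-invariant, whence $\eta(\kappa)=\eta(u_1\otimes u_2)$. This yields (1). It also yields (2), because $u_i\circ\pi>0$ holds $\mu$-almost everywhere on $\{f_i>0\}$.
\end{proof}

\subsection{Amenable Lie groups and linear groups}
We recall three classical results. A connected locally compact group has a largest compact normal subgroup, and the quotient by it is a Lie group \cite{MZ}. A connected amenable Lie group is compact modulo its radical \cite[Section 4.1]{Zim}. By Furstenberg's lemma \cite[Section 3.2]{Zim}, a subgroup of $\mathrm{PGL}(V)$ that fixes a probability measure on $\mathbb P(V)$ is relatively compact or has a finite orbit of proper non-zero subspaces.

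\begin{lemma}\label{lem:normal}
Let $H$ be an amenable locally compact group whose identity component $H^\circ$ is a non-trivial Lie group. Then $H$ has a non-trivial closed connected normal subgroup that is either compact or a vector group on which $H$ acts irreducibly.
\end{lemma}
\begin{proof}
If the radical of $H^\circ$ is trivial, then $H^\circ$ is compact. Otherwise consider the last non-trivial term of the closed derived series of the radical. It is connected, Abelian and normal in $H$. Take its maximal torus if that is non-trivial, and a minimal non-zero invariant subspace otherwise.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $V$ be a finite-dimensional irreducible real representation of an amenable locally compact group $H$. There are an open normal subgroup $H_1$ of finite index, a continuous homomorphism $\chi\colon H_1\to\R_{>0}$, and a decomposition $V=V_1\oplus\dots\oplus V_q$ into $H_1$-invariant Euclidean spaces $V_i=s_iV_1$, with $s_i\in H$, such that $h\in H_1$ multiplies norms in $V_i$ by $\chi(s_i^{-1}hs_i)$.
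\end{lemma}
\begin{proof}
Let $V_1\neq0$ be a subspace of least dimension with finite orbit, and let $H_1$ be the kernel of the action on this orbit. By amenability and Furstenberg's lemma, $H_1$ has relatively compact image in $\mathrm{PGL}(V_1)$. So it acts by similarities of a Euclidean norm. The translates of $V_1$ are irreducible $H_1$-modules that span $V$. Thus $V$ is the direct sum of some of them, and we transport the norm to each summand.
\end{proof}

If $W$ is a closed normal vector subgroup of $H$ and $H/W$ is unimodular, then $H$ is unimodular if and only if $|\det(h|_W)|=1$ for all $h\in H$. Dividing by a compact normal subgroup does not affect unimodularity.

\section{The relations via the maximal support}\label{sec:A}

\subsection{General actions}
\begin{proof}[Proof of Theorem \ref{A}(1)]
Let $U$ be an open neighbourhood of a pair in $\SM(X)$. Apply the definition to a neighbourhood with closure in $U$. This gives an asymptotically diagonal sequence $(p_n)$, a F{\o}lner sequence $(F_n)$ and a cluster point $\lambda$ of $(F_n)_*\delta_{p_n}$ with $\lambda(U)>0$. Every open set meeting $\supp(\lambda)$ meets the orbit of $p_n$ for infinitely many $n$. Thus $\supp(\lambda)\subseteq\RP(X)$, and $U$ meets the closed set $\supp(\RP(X),G)$.

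Conversely, let $\lambda$ be an invariant measure on $\RP(X)$, and let $U$ be open with $\lambda(U)>0$. Choose a continuous function $0\leq f\leq1_U$ and $c>0$ with $\lambda(f)>c$, and fix a F{\o}lner sequence $(F_n)$. Since $\lambda(F_n^*f)>c$, the open set $\{F_n^*f>c\}$ meets $\RP(X)$. It therefore contains a point $g_n.p_n$ with $d(p_n)<1/n$. Now $(F_ng_n)^*f(p_n)>c$ for all $n$, and $(F_ng_n)$ is F{\o}lner.
\end{proof}

\begin{remark}\label{rem:fixed}
Two fixed points in one orbit closure are regionally proximal. As the pair carries an invariant measure, it belongs to $\SM(X)\subseteq\RME(X)$.
\end{remark}

\subsection{Transitive fully supported actions}
\begin{proof}[Proof of the equality in Theorem \ref{A}(2)]
Let $\lambda$ be an invariant measure on $\RP(X)$, and let $U$ be open with $\lambda(U)>0$. By part (1) it suffices to find $c>0$ such that pairs $p$ with $\ubd(G_U(p))\geq c$ occur arbitrarily close to the diagonal. Choose continuous $f_i\colon X\to[0,1]$ such that $f:=f_1\otimes f_2\leq1_U$ and $\lambda(f)>0$. Choose an invariant measure $\mu$ of full support with respect to which the marginals of $\lambda$ are absolutely continuous.

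\emph{Step 1: an isometric factor of an extension.}
Let $\Phi$ be the product of the maps $\Phi_\Sigma$ over the sets $\Sigma=\overline{G.(W\times W')}$, where $W,W'$ run through a countable base of non-empty open sets. By Lemma~\ref{lem:mcm}, $Z:=\overline{\Phi(X_t)}$ is compact. The action on $Z$ is isometric and transitive, hence minimal. Let $Y\subseteq X\times Z$ be the closure of the graph of $\Phi$, with projections $\rho\colon Y\to X$ and $\pi\colon Y\to Z$. Put $\Theta:=(\pi\times\pi)(R(\rho))$.

Every $p\in\RP(X)$ has a lift to $(\pi\times\pi)^{-1}\Theta$. Indeed, write $p=\lim g_n.p_n$ with $(p_n)$ asymptotically diagonal, and lift $p_n$ to $\tilde p_n\in Y^2$. The images of $\tilde p_n$ in $Z^2$ approach the closed invariant set $\Theta$. By isometry, so do the images of $g_n.\tilde p_n$. Any cluster point of $g_n.\tilde p_n$ is a lift as required.

Consequently $\lambda$ lifts to an invariant measure $\tilde\lambda$ on $(\pi\times\pi)^{-1}\Theta$. Let $\tilde\mu$ be the average of the two marginals of $\tilde\lambda$ and of an invariant lift of $\mu$. Then $\rho_*\tilde\mu$ is equivalent to $\mu$. Let $\kappa$ and $m$ be given by Lemma~\ref{lem:kernel} for $\tilde\mu$ and $f\circ(\rho\times\rho)$. By part (2) of that lemma, there are $(x,z),(x,z')\in Y$ and $c$ with $\kappa(z,z')>c>0$.

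Since $\Phi$ is continuous, every neighbourhood of $x$ contains non-empty open sets $V,V'$ such that
\[\kappa>c\quad\text{on}\quad\overline{\Phi(V\cap X_t)}\times\overline{\Phi(V'\cap X_t)}.\]

\emph{Step 2: for basic sets $W\subseteq V$ and $W'\subseteq V'$, the set $\Sigma:=\overline{G.(W\times W')}$ carries an invariant measure $\eta$ with $\eta(f)>c$.}
Put $A:=\overline{\Phi(W\cap X_t)}$ and $B:=\rho(\pi^{-1}A)$, and define $A',B'$ from $W'$ in the same way. As $\rho^{-1}W\subseteq\pi^{-1}A$, we have $m(A)>0$, and likewise $m(A')>0$.

For $y\in W$ we have $W'\subseteq\Sigma[y]$. By Lemma~\ref{lem:mcm} this inclusion holds modulo $\mu$ for all $y\in B$. Since $W'\setminus\Sigma[y]$ is open and $\mu$ has full support, we get $B\times W'\subseteq\Sigma$. Applying the lemma to the transpose of $\Sigma$ now gives $B\times B'\subseteq\Sigma$ modulo $\mu^2$.

Let $C\subseteq Z^2$ be the set where $\kappa>c$ and where the conditional $\tilde\mu^2$-probability of $(\rho\times\rho)^{-1}\Sigma$ equals $1$. Modulo $m^2$, this set is invariant and contains $A\times A'$. Restrict $\tilde\mu^2$ to $(\pi\times\pi)^{-1}C$, normalise, and project to $X^2$. By Lemma~\ref{lem:kernel}(1) the resulting measure $\eta$ is as claimed.

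\emph{Step 3: conclusion.}
Fix a F{\o}lner sequence $(F_n)$. By Step 2, $\Sigma$ meets the open set $\{F_n^*f>c\}$ for every $n$. Hence $W\times W'$ meets the open set $O_n:=G.\{F_n^*f>c\}$. Thus every $O_n$ is dense in $V\times V'$, and Baire's theorem gives a pair $p\in(V\times V')\cap\bigcap_nO_n$. There are $g_n$ with $(F_ng_n)^*f(p)>c$, so $\ubd(G_U(p))\geq c$.
\end{proof}

\subsection{Minimal actions}
\begin{proposition}\label{pro:min}
Let $(X,G)$ be minimal, with maximal equicontinuous factor $\pi\colon X\to Z$. Then $\supp(R(\pi),G)\subseteq\RMS^\F(X)$ for every F{\o}lner sequence $\F$.
\end{proposition}
\begin{proof}
Let $\lambda$ be an invariant measure on $R(\pi)$, and let $U$ be open with $\lambda(U)>0$. Choose $f=f_1\otimes f_2\leq1_U$ as above. Let $\mu$ be the average of the marginals of $\lambda$; it has full support by minimality. Let $\kappa$ be given by Lemma~\ref{lem:kernel}. It is constant on the minimal set $\Delta_Z$, with value $2c>0$ say. Let $\psi$ be the limit of $F_n^*f$ in $L^2(\mu^2)$ and put $E:=\{\psi>c\}$. A subsequence converges almost everywhere, so almost every $p\in E$ satisfies $\uad_\F(G_U(p))>c$. It suffices to show that $\mu^2(E\cap V^2)>0$ for every non-empty open $V\subseteq X$.

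Let $\Sigma$ be the support of the restriction of $\mu^2$ to $E$. By Lemma~\ref{lem:mcm}, $\Phi_\Sigma$ is a factor map onto an isometric action, so it factors through $\pi$. The same holds for the transpose of $\Sigma$. Therefore $1_\Sigma$ lies in both $L^2(Z)\otimes L^2(X)$ and $L^2(X)\otimes L^2(Z)$. It follows that $\Sigma=(\pi\times\pi)^{-1}C$ modulo $\mu^2$, for a set $C$ that is invariant modulo $m^2$.

Let $\kappa_V$ be given by Lemma~\ref{lem:kernel} for $1_V\otimes1_V$. Part (2) of the lemma, applied to the image of $\mu$ on the diagonal, shows that $\kappa_V>0$ on $\Delta_Z$. So $N:=\{\kappa>c\}\cap\{\kappa_V>0\}$ is an invariant open neighbourhood of $\Delta_Z$. The mean of $\psi$ over $(\pi\times\pi)^{-1}N$ equals that of $f$, and hence exceeds $c$. Thus $m^2(C\cap N)>0$, and
\[\mu^2(\Sigma\cap V^2)=\int_C\kappa_V\dd m^2>0.\]
In particular $V^2$ meets $\Sigma$, which means that $\mu^2(E\cap V^2)>0$.
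\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
We have $\SM(X)\subseteq\RME(X)\subseteq R(\pi)$, and $\SM(X)$ is fully supported by part (1). Hence
\begin{equation}\label{eq:min}
\SM(X)\subseteq\supp(\RME(X),G)\subseteq\supp(R(\pi),G)\subseteq\RMS^\F(X).
\end{equation}
By \eqref{eq:incl}, all inclusions in \eqref{eq:incl} and \eqref{eq:min} are equalities.
\end{proof}

\section{Generating the structure relation}\label{sec:B}

We show that the generation process of an arbitrary closed relation can be reproduced in a minimal action.

\begin{theorem}\label{thm:univ}
Let $E$ be a closed, reflexive and symmetric relation on a compact metric space $K$. There are a minimal uniquely ergodic action $(X,\Z)$ and an embedding $\iota\colon K\to X$ such that for all $\alpha\geq1$ and $a,b\in K$
\[(\iota(a),\iota(b))\in\RMS(X)^{(\alpha)}\iff(a,b)\in E^{(\alpha)}.\]
\end{theorem}
\begin{proof}
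Let $Y\subseteq\{0,1\}^\Z$ be the Thue--Morse subshift, with shift $\sigma$. We use its standard properties (see \cite{Que}). It is minimal, uniquely ergodic and invariant under the exchange $y\mapsto\bar y$ of the two symbols. Its maximal equicontinuous factor is the dyadic odometer, $\pi\colon Y\to\Z_2$. The fibres over $\Z_2\setminus\Z$ have the form $\{y,\bar y\}$.

Fix $z_*\in\Z_2\setminus\Z$. Partition $\Z_2\setminus\{z_*\}$ into the clopen sets $Z_n:=\{z;\,|z-z_*|_2=2^{-n}\}$, $n\geq0$. Choose a sequence $(e_n(0),e_n(1))$ in $E$ that clusters at every point of $E$. For $\pi(y)\in Z_n$ put $f(y):=e_n(y_0)$. The set
\[X:=\{(y,\xi)\in Y\times K^\Z;\ \xi_i=f(\sigma^iy)\text{ whenever }\pi(y)+i\neq z_*\}\]
is closed and shift invariant. The projection $X\to Y$ is one-to-one except above $\pi^{-1}(z_*+\Z)$. Call $y$ \emph{regular} if $\pi(y)\notin\Z\cup(z_*+\Z)$, and let $s(y)$ be the point of $X$ above such a $y$. The map $s$ is continuous and equivariant, and only countably many $y$ are not regular.

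Let $y^*\in\pi^{-1}(z_*)$ have $y^*_0=0$. Let $\iota(a)$ and $\bar\iota(a)$ be the points above $y^*$ and $\bar y^*$ with $\xi_0=a$. Given $(a,b)\in E$, choose $n_k\to\infty$ with $(e_{n_k}(0),e_{n_k}(1))\to(a,b)$, and regular $y^k\in\pi^{-1}(Z_{n_k})$ with $y^k_0=0$. Then $y^k\to y^*$ and
\begin{equation}\label{eq:lim}
(s(y^k),s(\bar y^k))\to(\iota(a),\bar\iota(b)).
\end{equation}
It follows that the points $s(y)$ are dense in $X$. Every non-empty closed invariant subset projects onto $Y$ and so contains them. Thus $X$ is minimal. It is uniquely ergodic because the measure on $Y$ has no atoms. As an almost one-to-one extension of $Y$, it has maximal equicontinuous factor $\pi_X\colon X\to\Z_2$.

An invariant measure on $R(\pi_X)$ projects to Haar measure on $\Z_2$. So it is carried by the pairs $(s(y),s(y))$ and $(s(y),s(\bar y))$ with $y$ regular. The images of the Thue--Morse measure under these two maps are invariant. By \eqref{eq:min}, $Q:=\RMS(X)$ is therefore the closure of the set of these pairs.

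The continuous map $(y,\xi)\mapsto\xi_0$ thus sends $Q$ into $E$, and by induction $Q^{(\alpha)}$ into $E^{(\alpha)}$. This proves one implication. If $(a,b)\in E$, then \eqref{eq:lim} shows that $\iota(a)$ and $\iota(b)$ are both $Q$-related to $\bar\iota(b)$. Hence $\iota$ sends $E^{(1)}$ into $Q^{(1)}$, and by induction $E^{(\alpha)}$ into $Q^{(\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume $\alpha\geq1$. Let $K$ be the ordinal interval $[0,\omega^{\alpha+1}]$. Let $C_\beta$ be the closed set of pairs with no ordinal of the form $\omega^\beta\cdot\xi$ strictly between them, and put $E:=C_0$. Every non-zero ordinal $\omega^{\beta+1}\cdot\xi$ is a supremum of smaller ordinals of the form $\omega^\beta\cdot\xi'$. So no finite $C_\beta$-chain crosses it, and the equivalence relation generated by $C_\beta$ lies in $C_{\beta+1}$. By induction $E^{(\beta)}\subseteq C_\beta$, whence $(0,\omega^{\alpha+1})\notin E^{(\alpha)}$. On the other hand, transfinite induction shows that $K^2$ is the only closed equivalence relation containing $E$. By Theorem~\ref{thm:univ}, $(\iota(0),\iota(\omega^{\alpha+1}))$ lies in $\RME(X)\setminus\RMS(X)^{(\alpha)}$.
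\end{proof}

\section{The maximal mean equicontinuous factor via one F{\o}lner sequence}\label{sec:C}

\subsection{A sufficient condition}\label{sub:suff}
\begin{proposition}\label{pro:suff}
Assume that all quotients of $G$ are unimodular, and that every non-trivial totally disconnected quotient has a non-trivial element with relatively compact conjugacy class. Then every $\F$-mean equicontinuous action of $G$ is mean equicontinuous.
\end{proposition}
\begin{proof}
\emph{Step 1: a projection.}
Let $(X,G)$ be $\F$-mean equicontinuous and put $Y:=X^2$. For Lipschitz $f$ on $Y$,
\[\limsup_n|F_n^*f(y)-F_n^*f(y')|\leq\operatorname{Lip}(f)\big(D_\F(y_1,y_1')+D_\F(y_2,y_2')\big).\]
By a diagonal argument we may therefore pass to a subsequence of $\F$ such that $Pf:=\lim_nF_n^*f$ exists pointwise and is continuous, for every $f\in C(Y)$.

Every invariant measure $\eta$ satisfies $\eta(Pf)=\eta(f)$. Since $f\mapsto Pf(y)$ is an invariant measure, $P^2=P$. By the mean ergodic theorem, every $\phi$ in the range of $P$ is invariant on $\supp(Y,G)$. For compact $K\subseteq G$ the continuous function
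\[\omega_K(y):=\max_{k\in K}|\phi(k.y)-\phi(y)|\]
thus vanishes on $\supp(Y,G)$, and so $P\omega_K=0$.

Let $N$ be the largest normal subgroup of $G$ that fixes every function in the range of $P$. It is closed. Put $H:=G/N$.

\emph{Step 2: a criterion for triviality.}
Let $L_1,\dots,L_q$ be mutually conjugate subgroups of $H$ that have finitely many conjugates. Let $E_1,\dots,E_q$ be closed sets covering $H$, such that $\{gwg^{-1};\,g\in E_i\}$ is relatively compact for each $i$ and each $w\in L_i$. We claim that the $L_i$ are trivial.

We use the same symbols for the preimages in $G$. Choose $i$ with $c:=\uad_\F(E_i)>0$. Choose a finite set $S\subseteq G$ such that every conjugate of $L_i$ is conjugated to $L_i$ by an element of $S$. Fix $\phi=P\phi$. For a conjugate $L$ of $L_i$ put
\[o(L):=\sup\{|\phi(w.y)-\phi(y)|;\ w\in L,\ y\in Y\}.\]
For $w\in L$ we have
\[|\phi(w.y)-\phi(y)|\leq\liminf_n\frac1{|F_n|}\int_{F_n}|\phi(gw.y)-\phi(g.y)|\dd g.\]
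Given $g$, choose $s\in S$ with $(sg)w(sg)^{-1}\in L_i$. Comparison with $\phi(sgw.y)-\phi(sg.y)$ bounds the integrand by
\[o(L_i)+\omega_S(gw.y)+\omega_S(g.y).\]
Since $P\omega_S=0$, we obtain $o(L)\leq o(L_i)$.

If $w\in L_i$, there is moreover a compact $K\subseteq G$ with $gwg^{-1}\in NK$ for all $g\in E_i$. On $E_i$ the integrand is then at most $\omega_K(g.y)$. Using the previous bound off $E_i$, we get $o(L_i)\leq(1-c)\,o(L_i)$. Hence $o(L)=0$ for all conjugates $L$ and all $\phi$. This means $L_i\subseteq N$, and the claim follows.

\emph{Step 3: $H$ is trivial.}
Apply Step 2 with $q=1$ to the subgroup of elements with relatively compact conjugacy class. It shows that this subgroup is trivial. In particular $H$ has no non-trivial compact normal subgroup, so $H^\circ$ is a Lie group.

Suppose that $H^\circ$ is non-trivial. Lemma~\ref{lem:normal} gives an irreducible normal vector subgroup $V$, on which $H$ acts with determinant $\pm1$. Decompose $V$ as in Lemma~\ref{lem:linear}. Every $h\in H_1$ has norm at most $1$ on some $V_i$. So for a transversal $S'$ of $H/H_1$, the sets $E_i:=S'\{h\in H_1;\,\|h|_{V_i}\|\leq1\}$ cover $H$. Step 2 applies to $L_i:=V_i$ and gives a contradiction. Thus $H$ is totally disconnected, and it is trivial by hypothesis.

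\emph{Step 4: conclusion.}
The function $Pd$ is continuous and invariant. So every invariant measure $\eta$ on the orbit closure of $y\in Y$ satisfies $\eta(d)=\eta(Pd)=Pd(y)$. Hence $D_{\F'}=Pd$ for every F{\o}lner sequence $\F'$, and $D$ is continuous.
\end{proof}

\subsection{A criterion for strict inclusions}
\begin{definition}
An action $(X,G)$ and a F{\o}lner sequence $\F$ form a \emph{witness} if there are a closed invariant set $X_0\subseteq X$ and distinct fixed points $\zero,\one\in X_0$ such that the following hold.
\begin{enumerate}
\item[(W1)] $F_n^*d$ converges pointwise to a continuous function, and the convergence is uniform on $X_0^2$.
\item[(W2)] Some orbit closure in $X_0$ contains $\zero$ and $\one$.
\item[(W3)] There are $x_n\to\zero$ in $X$ with $\max_{g\in F_n}d(g.x_n,\one)\to0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
For a witness, both inclusions in \eqref{eq:HL} are strict for the disjoint union $X':=X\sqcup X_0$.
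\end{lemma}
\begin{proof}
By (W1) we have $\RME^\F(X')=\Delta_{X'}$. By (W3), the pair $(\one,\zero)$ of the summand $X$ lies in $\WSM^\F(X')$. The uniformity in (W1) gives $F_n^*d(p_n)\to0$ for every asymptotically diagonal sequence in $X_0^2$. Thus $\hull{\WSM^\F(X')}\subseteq X^2\cup\Delta_{X'}$. By (W2) and Remark~\ref{rem:fixed}, the pair $(\one,\zero)$ of the summand $X_0$ lies in $\RME(X')$.
\end{proof}

For the rest of this section we fix a F{\o}lner sequence $(A_n)$ in $G$.

\subsection{Non-unimodular quotients}
Call a linear map \emph{contracting} if its spectral radius is less than $1$.

\begin{proposition}\label{pro:affine}
Assume that there is a continuous homomorphism $G\to\mathrm{Aff}(\R^k)$, $k\geq1$, whose image contains all translations and a contracting linear map. Then $G$ has a witness.
\end{proposition}
\begin{proof}
Let $\gamma$ be the standard Gaussian measure on $\R^k$. The group $G$ acts continuously on $\mathfrak A_\gamma$, with metric $d(x,x')=\gamma(x\triangle x')$. It fixes $\zero:=\emptyset$ and $\one:=\R^k$. A \emph{slab} is a set $\ell^{-1}(I)$, where $\ell$ is a non-constant affine function and $I$ is an interval, possibly empty or unbounded. For each $s$, the unions of $s$ slabs form a compact invariant subset of $\mathfrak A_\gamma$. Let $X_0$ be the set of slabs. A half-space satisfies (W2).

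\emph{The space.}
Choose $b_1,b_2,\ldots\in\R^k$ with distinct first coordinates such that $\nu_n:=\frac1n\sum_{j\leq n}\delta_{b_j}\to\gamma$ weakly. Weak convergence to an absolutely continuous measure is uniform over convex Borel sets \cite{Rao}. So
\[\epsilon_n:=\sup_{C\text{ convex}}|\nu_n(C)-\gamma(C)|\to0.\]
For $n\geq2$ let $a_n\in(0,1]$ be a lower bound for the gaps between the first coordinates of $b_1,\dots,b_n$. Let $I_n$ be the union of the intervals of radius $r_n:=a_n/n^3$ around these coordinates. Let $X$ be the closure of the family of all slabs and all sets $\ell^{-1}(I_n)$.

Under $\gamma$, the function $\ell$ is Gaussian with some standard deviation $\theta$. If $\theta\geq a_n/n$, then $\gamma(\ell^{-1}(I_n))\leq nr_n/\theta\leq1/n$. Suppose that $\theta<a_n/n$. With at most one exception, the components of $I_n$ are at distance at least $a_n/4$ from the mean of $\ell$. By Chebyshev's inequality they contribute at most $16/n^2$. So $\ell^{-1}(I_n)$ approaches $X_0$ as $n\to\infty$, uniformly in $\ell$. Therefore $X$ is compact and consists of finite unions of slabs.

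\emph{The F{\o}lner sequence.}
Let $t\in G$ act as a contracting linear map, and let $\tau_j\in G$ act as the translation by $b_j$. Put $F_{n,j}:=A_n\tau_jt^{-m_n}\tau_j^{-1}$, with $m_n$ so large that
\[g^{-1}.B(0,n)\subseteq B(b_j,r_n)\qquad\text{for all }j\leq n\text{ and }g\in F_{n,j}.\]
The sets $F_{n,1},\dots,F_{n,n}$ are disjoint. They are right translates of $A_n$ by conjugate elements, so they have equal measure. Let $F_n$ be their union. The sets $x_n:=\{v;\,v_1\in I_n\}$ satisfy (W3).

Let $x,x'$ be unions of $s$ slabs. If $B(b_j,r_n)$ meets none of their boundary hyperplanes, then
\[|d(g.x,g.x')-1_{x\triangle x'}(b_j)|\leq1-\gamma(B(0,n))\qquad(g\in F_{n,j}).\]
The proportion of the remaining indices $j$ is at most $4s(r_n+\epsilon_n)$. The set $x\triangle x'$ is a disjoint union of convex sets whose number is bounded in terms of $s$. So $\nu_n(x\triangle x')\to\gamma(x\triangle x')$, and hence $F_n^*d(x,x')\to d(x,x')$, uniformly for fixed $s$. This proves (W1).
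\end{proof}

To obtain such affine actions we use continuous cohomology \cite[Chapter IX]{BW}. Let $A$ be a closed normal subgroup of a $\sigma$-compact Lie group $H$, and let $M$ be a finite-dimensional real $H$-module. If the spaces $\mathrm H^j(A,M)$ are finite-dimensional, there is a Hochschild--Serre spectral sequence
\[\mathrm H^i(H/A,\mathrm H^j(A,M))\Rightarrow\mathrm H^{i+j}(H,M).\]
For compact $A$ we have $\mathrm H^j(A,M)=0$ when $j>0$. For a vector group $A$, van Est's theorem identifies $\mathrm H^j(A,M)$ with Lie algebra cohomology, which is a subquotient of the $H$-module $\operatorname{Hom}(\Lambda^jA,M)$.

We also use McLain's theorem \cite{McL}: in a group without ICC quotients, that is, an FC-hypercentral group, all finitely generated subgroups are virtually nilpotent.

\begin{proposition}\label{pro:split}
Let $G$ be a non-unimodular Lie group without discrete ICC quotients. Then $G$ satisfies the hypothesis of Proposition~\ref{pro:affine}.
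\end{proposition}
\begin{proof}
Replace $G$ by a non-unimodular quotient of least dimension. This dimension is positive. Let $W$ be given by Lemma~\ref{lem:normal}. All quotients of $G/W$ are unimodular. Hence $W$ is an irreducible vector group, and $|\det(g|_W)|$ is not identically $1$.

\emph{Step 1: a contracting element.}
Apply Lemma~\ref{lem:linear} to the composition factors of the adjoint representation $\mathfrak g$, with a common subgroup $G_1$. Choose $t_0\in G_1$ with $|\det(t_0|_W)|<1$, and a transversal $S$ of $G/G_1$. Put $t:=\prod_{s\in S}s^{-1}t_0s$, in any order. On the summand $V_i$ of a composition factor, $t$ multiplies norms by
\[\prod_{s\in S}\chi\big((ss_i)^{-1}t_0(ss_i)\big).\]
This number does not depend on $i$, because $Ss_i$ is again a transversal. So on each irreducible subquotient of $\mathfrak g$, all eigenvalues of $t$ have the same modulus. In particular $t$ is contracting on $W$.

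\emph{Step 2: let $H$ be a quotient of $G/W$, and let $M$ be a finite-dimensional $H$-module on which $t$ is contracting. Then $\mathrm H^j(H,M)=0$ for all $j\geq0$.}
We use induction on $\dim H$.

Let $H$ be discrete. The space $\mathrm H^j(H,M)$ is dual to $\mathrm H_j(H,M^*)$, and homology commutes with directed unions. So it suffices to treat finitely generated subgroups containing $t$. Restriction to a subgroup of finite index is injective. By McLain's theorem we may thus assume that $H$ is nilpotent, after replacing $t$ by a positive power. The cohomology of the cyclic group generated by $t$ vanishes, since $t-1$ is invertible on $M$. This cyclic group is subnormal in $H$, so the spectral sequence gives the claim.

Let $\dim H>0$, and let $A$ be the normal subgroup of $H$ given by Lemma~\ref{lem:normal}. If $A$ is a vector group, then $|\det(t|_A)|=1$, as $H$ and $H/A$ are unimodular. By Step 1, all eigenvalues of $t$ on $A$ then have modulus $1$. So whether $A$ is compact or a vector group, the spaces $\mathrm H^j(A,M)$ are finite-dimensional and $t$ is contracting on them. The induction hypothesis for $H/A$ and the spectral sequence give the claim.

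\emph{Step 3: splitting.}
The principal bundle $G\to G/W$ has contractible fibre, and hence a continuous section. By Step 2, the associated class in $\mathrm H^2(G/W,W)$ vanishes. Thus $G\cong W\rtimes G/W$, and the natural affine action on $W$ is as required.
\end{proof}

\subsection{ICC quotients}
Let $\Gamma$ be a countable ICC group. For every finite $B\subseteq\Gamma$ there is $t\in\Gamma$ with
\begin{equation}\label{eq:switch}
t\notin B\qquad\text{and}\qquad t^{-1}Bt\cap B\subseteq\{e\}.
\end{equation}
Indeed, the elements violating \eqref{eq:switch} form finitely many cosets of subgroups of infinite index, and such cosets cannot cover a group \cite{Neu}. This is the switching argument of \cite{FHTV}.

For a finite symmetric set $K\ni e$, call $r\colon\Gamma\to[0,1]$ \emph{$(K,n)$-slow} if it vanishes on $K$ and $|r(kh)-r(h)|\leq1/n$ for all $k\in K$ and $h\in\Gamma$. Suprema of $(K,n)$-slow functions are $(K,n)$-slow.

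\begin{lemma}\label{lem:ext}
Given $K$ and $n$, there is a finite non-empty $T\subseteq\Gamma$, with the sets $Kt$ $(t\in T)$ disjoint, that has the following property. For every $f\colon\Gamma\to[0,1]$ supported in $K$, there is a finitely supported $(K,n)$-slow function $r_f$ such that $r_f\geq f(e)-1/n$ on $KT$, and such that $f':=\max(f,r_f)$ satisfies
\[\frac1{|T|}\sum_{t\in T}\max_{k\in K}|f'(kth)-f'(h)|\leq\frac2n\qquad\text{for all }h\in\Gamma.\]
\end{lemma}
\begin{proof}
Choose $T=\{t_1,\dots,t_{3n^2}\}$ inductively, such that $t_p$ satisfies \eqref{eq:switch} for
\[B_p:=\big(K^n\cup\{t_1^{\pm1},\dots,t_{p-1}^{\pm1}\}\big)^{4n+2}.\]
Then the sets $Kt_p$ are disjoint. For $u$ in the group generated by $K$ let $\ell(u):=\min\{m\geq1;\,u\in K^m\}$. A \emph{word} is an expression
\[u_1t_{j_1}u_2t_{j_2}\cdots u_lt_{j_l}v\]
with $l\geq0$, distinct \emph{letters} $t_{j_1},\dots,t_{j_l}$, elements $u_i$ of that group, and $v\in K$. Its \emph{weight} is $f(v)-\frac1n\sum_i\ell(u_i)$. A word of positive weight has $l<n$ and all $u_i\in K^n$.

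Let $r_f(h)$ be the maximum of $0$ and the weights of the words with $l\geq1$ that represent $h$. Then $f'(h)$ is the same maximum over all words. The function $r_f$ has finite support and is at least $f(e)-1/n$ on $KT$. It vanishes on $K$, since otherwise the letter $t_p$ of largest index in some word would lie in $B_p$. It is slow because $\ell(ku)\leq\ell(u)+1$.

Fix $h$. If $f'(h)>0$, choose a word of maximal weight for $h$. It can be prolonged by $kt_j$ unless it contains $t_j$. So in any case, for all but fewer than $n$ indices $j$, we have $f'(kt_jh)\geq f'(h)-1/n$ for all $k\in K$. It remains to show that
\[J:=\{j;\ f'(k_jt_jh)>f'(h)\text{ for some }k_j\in K\}\]
has fewer than $2n$ elements.

Suppose that it does not. For $j\in J$ let $w_j$ be a word of maximal weight for $k_jt_jh$; this weight is positive. As $\binom{|J|}2>(n-1)|J|$, there are $i\neq j$ in $J$ such that $t_i$ does not occur in $w_j$ and $t_j$ does not occur in $w_i$. Consider the identities
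\begin{equation}\label{eq:word}
t_i^{-1}k_i^{-1}a=t_j^{-1}k_j^{-1}b,
\end{equation}
where $a$ is $w_i$ or an initial segment of $w_i$ ending just before a letter, and likewise $b$ for $w_j$. The identity holds for $a=w_i$ and $b=w_j$. Choose a valid one with the fewest letters, and let $p$ be the largest index occurring in it, $i$ and $j$ included. The letter $t_p$ occurs at most twice. It occurs exactly twice, because $t_p\notin B_p$.

If $p\notin\{i,j\}$, write $a=a't_pa''$ and $b=b't_pb''$. By \eqref{eq:switch}, the identity \eqref{eq:word} holds for $a',b'$, contradicting minimality. So we may assume $p=i$. Then $a=a't_ia''$ and $t_i^{-1}(k_i^{-1}a')t_i\in B_i$, so \eqref{eq:switch} gives $a'=k_i$. Write $w_i=a't_iw'$. The word $w'$ represents $h$ and has larger weight than $w_i$. This contradicts $i\in J$.
\end{proof}

\begin{proposition}\label{pro:icc}
If there is a quotient map $q\colon G\to\Gamma$ onto a discrete ICC group, then $G$ has a witness.
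\end{proposition}
\begin{proof}
Let $G$ act on $[0,1]^\Gamma$ by $(g.x)(h):=x(hq(g))$. Use the metric $d(x,x'):=\sum_hc_h|x(h)-x'(h)|$, where $c_h>0$ and $\sum_hc_h=1$. Let $\zero,\one$ be the constant functions. Choose finite sets $\Gamma_n\uparrow\Gamma$ with $|\Gamma_1|\geq2$.

\emph{The space.}
We define functions $f_0,f_1,\dots$ in stages, starting with $f_0:=1_{\{e\}}$. At stage $n\geq1$ choose a finite symmetric set $K_n\ni e$ that contains $\Gamma_n$, $\Gamma_nq(A_n)$, the current supports of $f_0,\dots,f_{n-1}$, and all $K_m$ and $K_mT_m$ with $m<n$. Let $T_n$ be given by Lemma~\ref{lem:ext} for $K_n$ and $n$. Replace $f_i$ by $\max(f_i,r_{f_i})$ for each $i<n$, and put $f_n:=r_{1_{\{e\}}}$. Let $x_i$ be the increasing limit of the successive versions of $f_i$. Consider the continuous functions
\[\epsilon_n(x):=\frac1{|T_n|}\sum_{t\in T_n}\max_{k\in K_n}|x(kt)-x(e)|.\]
For $i>n$ the function $x_i$ is $(K_{n+1},n)$-slow. For $i<n$ it is the maximum of such a function and the version of $f_i$ after stage $n$. Since $K_nT_n\subseteq K_{n+1}$, we obtain
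\[\epsilon_n(g.x_i)\leq3/n\qquad\text{for all }g\in G\text{ and }n\neq i.\]
Let $X_0$ be the orbit closure of $x_0$, and let $X$ be the closure of the union of the orbits of all $x_i$. Then $\epsilon_n\leq3/n$ on $X_0$ for all $n$. Each point of $X$ violates this inequality for at most one $n$, since violating it twice is an open condition.

\emph{The F{\o}lner sequence.}
For $t\in T_n$ let $F_{n,t}$ be a finite disjoint union of sets $A_ng$ with $q(g)=t$, chosen so that $|F_{n,t}|\leq2|F_{n,t'}|$ for all $t,t'$. If $G$ is unimodular, one translate for each $t$ suffices. Otherwise let $M$ be the intersection of $\ker q$ with the kernel of the modular function. The group $G/M$ has the open central subgroup $\ker q/M$, so it is unimodular. Hence $M$ is not compact, and we can balance the measures with disjoint right translates by elements of $M$.

The sets $F_{n,t}$ are disjoint; let $F_n$ be their union. As $\Gamma_nq(F_{n,t})\subseteq K_nt$, we have
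\[\frac1{|F_n|}\int_{F_n}d\big(g.x,\,x(e)\one\big)\dd g\leq2\epsilon_n(x)+\sum_{h\notin\Gamma_n}c_h.\]
This proves (W1), with limit $|x(e)-x'(e)|$. It also proves (W2), since $x_0(e)=1$ and $x_0$ vanishes on $K_1\setminus\{e\}$. Finally, $x_n$ vanishes on $K_n$ and is at least $1-1/n$ on $K_nT_n$, which gives (W3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $C$ be a compact normal subgroup such that $G/C$ is a Lie group.

Assume (d), and let $H$ be a non-trivial totally disconnected quotient. Either $C$ has non-trivial image in $H$, or $H$ is discrete and not ICC. In both cases $H$ has a non-trivial element with relatively compact conjugacy class. Apply Proposition~\ref{pro:suff} to the maximal $\F$-mean equicontinuous factor. We get $\RME^\F(X)=\RME(X)$, and \eqref{eq:HL} gives (a), (b) and (c).

Assume that (d) fails. If $G$ has a discrete ICC quotient, Proposition~\ref{pro:icc} provides a witness. Otherwise some quotient $G/N$ is not unimodular. Then neither is the Lie group $G/NC$, and Propositions~\ref{pro:split} and \ref{pro:affine} provide a witness for $G$. By Lemma~\ref{lem:witness} both inclusions in \eqref{eq:HL} are strict for some action and F{\o}lner sequence. So (a), (b) and (c) all fail.
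\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The relations $\RMS$ and $\SM$ can differ}
The next two examples complete the proof of Theorem~\ref{A}(2). Both use the words
\[w_n:=0^{n^2}1^n2^n3^n4^n5^n6^n .\]

\begin{example}
Let $X$ be the closure of the union of the orbits of the periodic sequences $w_n^\infty$. Then $X$ is fully supported and $\RMS(X)\neq\SM(X)$.
\end{example}
\begin{proof}
Periodic points are dense, so $X$ is fully supported. For $n>3$, the sequence $w_n^\infty$ and its shift by $3n$ agree on $n^2-3n$ consecutive places, and they read $(2,5)$ on $n$ consecutive places. So the fixed pair $(2^\infty,5^\infty)$ is regionally proximal. By Theorem~\ref{A}(1) it lies in $\SM(X)$.

Let $U$ be the set of pairs reading $(2,5)$ at the origin. Suppose that $(y_k,y_k')$ is asymptotically diagonal with $\ubd(G_U(y_k,y_k'))\geq c>0$ for all $k$. A point of $X$ is either a shift of some $w_n^\infty$, or it uses at most two symbols, and these are consecutive modulo $7$. Points of the first kind are isolated, and each non-zero symbol has frequency $1/(n+6)$ in them. So only finitely many of them occur among the $y_k$ and $y_k'$. As $y_k\neq y_k'$, none occurs for large $k$. But then $y_k$ uses only the symbols $1,2,3$ and $y_k'$ only $4,5,6$. This contradicts $d(y_k,y_k')\to0$.
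\end{proof}

\begin{example}
In the sequence $\cdots000\,w_1w_2w_3\cdots$, mark every non-zero symbol with the parity of its position. Let $X$ be the orbit closure of the resulting point $x$. Then $X$ is transitive and $\RMS(X)\neq\SM(X)$.
\end{example}
\begin{proof}
Let $U$ be the set of pairs reading $(2,5)$ at the origin with different marks. Compare $x$ with its shift by the odd number in $\{3n,3n+1\}$. As above, we find a regionally proximal pair of period two in $U$, and it lies in $\SM(X)$.

Suppose that a pair $(y,y')$ visits $U$ and that $y_0=y_0'$. The marks of $y$ and $y'$ differ wherever both are present, so $y_0=y'_0=0$. The only points containing both $0$ and $2$, or both $0$ and $5$, are the shifts of $x$. A pair of shifts of $x$ visits $U$ only finitely often. Hence $U$ contains no pair of $\RMS(X)$.
\end{proof}

\subsection{The dependence on the group}
\begin{example}\label{ex:sol}
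The group $\mathrm{Sol}=\R^2\rtimes\{\operatorname{diag}(e^s,e^{-s});\,s\in\R\}$ has the non-unimodular $ax+b$ group as a quotient. So it violates the conditions of Theorem~\ref{C}.

Let $G$ be obtained by adjoining the exchange of the two coordinates. A non-trivial closed normal subgroup of $G$ meets $\R^2$ non-trivially, as one sees by taking commutators with translations. The intersection is closed, invariant and of positive dimension, so it equals $\R^2$. Hence all quotients of $G$ are unimodular, and $G$ satisfies the conditions of Theorem~\ref{C}. Yet $G$ has exponential growth, and no non-trivial conjugacy class of $G$ is relatively compact.
\end{example}

\begin{example}\label{ex:tdlc}
There is a totally disconnected group that satisfies (d) but not (a).
\end{example}
\begin{proof}
Let $P_1,P_2,\dots$ be disjoint sets with two elements. Let $G$ be the union of the compact groups
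\[K_n:=\operatorname{Sym}(P_1\cup\dots\cup P_n)\times\prod_{m>n}\operatorname{Sym}(P_m),\]
topologised so that these are open. Then $G$ is amenable, and all its quotients are unimodular. An open normal subgroup contains a transposition, hence the dense subgroup of finitary permutations, and so equals $G$. Thus (d) holds.

Compactify $\bigcup_mP_m$ by two fixed points, the limits along even and along odd $m$. By Remark~\ref{rem:fixed} this action is not mean equicontinuous. Let $g_n\in G$ exchange $P_m$ with $P_{m+2n}$ for all $m\leq n$. Then $\F:=(K_ng_n)$ is F{\o}lner, and $K_ng_n.P_m=P_{m+2n}$ for $n\geq m$. So $D_\F$ is locally constant, and the action is $\F$-mean equicontinuous.
\end{proof}

\end{document}
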